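# Twisted multivector fields and Fano distributions of high index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n$-dimensional Fano manifold with $\operatorname{Pic}(X)=\mathbb ZA$. We prove that if $\wedge^rT_X\otimes A^{-d}$ has a nonzero section, with $0<r<n$ and $d>2r/3$, then $X$ has coindex at most $r-d$. The case $d=r$ is due to Wahl and to Araujo, Druel and Kovács. We also give a version for arbitrary polarized manifolds. We then show that the Fano distributions attaining the bound are pulled back from projective spaces, and we describe their parameter spaces in codimension one. As an application we classify del Pezzo distributions of rank at least three on Fano manifolds with Picard number one.

**Contents.** 1. Introduction. 2. Lines and tangencies. 3. Linear syzygies. 4. Twisted multivector fields. 5. Distributions of maximal index. 6. Codimension one distributions. 7. Del Pezzo distributions.

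## 1. Introduction

Positivity of the tangent bundle places strong restrictions on a complex projective manifold $X$. By theorems of Wahl [Wa] and of Araujo, Druel and Kovács [ADK], if $A$ is ample and $\wedge^rT_X\otimes A^{-r}$ has a nonzero section, then $X$ is a projective space or a quadric of dimension $r$. Later generalizations such as [DP] and [Gh] keep one ample factor for each factor of $T_X$. For twists $A^{-d}$ with $d<r$, classification results have required the section to define a foliation ([AD1], [AD2], [Fi]) or a codimension one distribution [ACM]. They concern small values of $r-d$ or explicit manifolds. In this paper we treat all $d>2r/3$, without assuming that the section is integrable or decomposable.

Let $X$ be a Fano manifold of dimension $n$ with $\rho(X)=1$. Write $A$ for the ample generator of $\operatorname{Pic}(X)$ and $-K_X=\iota_XA$. The *coindex* of $X$ is $c_X=n+1-\iota_X$. The manifolds of coindex $0$ and $1$ are $\mathbb P^n$ and the quadric $Q^n$ [KO]. Those of coindex $2$ and $3$ are the del Pezzo and Mukai manifolds. Our main result is the following.

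**Theorem 1.1.** *Let $X$ be an $n$-dimensional Fano manifold with $\rho(X)=1$. Suppose that*
$$H^0(X,\wedge^rT_X\otimes A^{-d})\neq0,\qquad 0<r<n,\qquad d>\tfrac23r .$$
*Then $c_X\le r-d$.*

**Corollary 1.2.** *Let $X$ be an $n$-dimensional Fano manifold with $\rho(X)=1$.*

1. *If $\wedge^rT_X\otimes A^{1-r}$ has a nonzero section with $4\le r<n$, then $X$ is $\mathbb P^n$ or $Q^n$.*
2. *If $\wedge^rT_X\otimes A^{2-r}$ has a nonzero section with $7\le r<n$, then $X$ is $\mathbb P^n$, $Q^n$ or a del Pezzo manifold.*
3. *$H^0(X,\Omega^q_X\otimes A^t)=0$ whenever $t\le q$ and $1\le q\le\min\{n-1,\ n-3c_X+2\}$.*

Part (3) extends Bott's vanishing of twisted forms on $\mathbb P^n$. It was known from explicit computations for weighted complete intersections ([Fl], [ACM, §5]) and for Hermitian symmetric spaces (see [BKM]). For arbitrary Picard number we obtain a fibration.

**Theorem 1.3.** *Let $A$ be an ample line bundle on a projective manifold $X$. Suppose that $H^0(X,\wedge^rT_X\otimes A^{-d})\ne0$ with $r\ge2$ and $d>2r/3$. Then a dense open subset of $X$ admits a proper morphism whose general fiber $F$ is a Fano manifold of positive dimension, with $-K_F=\iota A|_F$ for an integer $\iota$, and one of the following holds:*

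1. *$\iota=d$ and $\dim F\le r$;*
2. *$\iota>d$, $\operatorname{Pic}(F)=\mathbb ZA|_F$ and $c_F\le r-d$.*

**1.4 (Fano distributions).** Assume again that $X$ is Fano with $\rho(X)=1$. Let $\mathscr D\subsetneq T_X$ be a distribution of rank $r$ and codimension $q$, and write $\det\mathscr D=A^{\iota_{\mathscr D}}$. The distribution is *Fano* if $\iota_{\mathscr D}>0$, and $\iota_{\mathscr D}$ is then its *index*. Define its *degree* by
$$\deg\mathscr D=r-\iota_{\mathscr D}-c_X .$$
Then $\mathscr D$ is given by a section of $\Omega^q_X\otimes A^{q+1+\deg\mathscr D}$, as on $\mathbb P^n$. For decomposable multivector fields the conclusion of Theorem 1.1 holds as soon as $d>r/2$ (Proposition 4.5). So $\deg\mathscr D\ge0$ when $\iota_{\mathscr D}>r/2$, and in this range the distributions of degree zero have maximal index.

There are two basic constructions. A *linear projection* is the foliation induced by a dominant map $(s_0:\dots:s_q):X\dashrightarrow\mathbb P^q$ with $s_i\in V=H^0(X,A)$. In codimension one there are also the forms in the image of the *Gaussian map*
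$$\gamma:\wedge^2V\to H^0(X,\Omega^1_X\otimes A^2),\qquad s\wedge s'\mapsto s\,ds'-s'\,ds .$$
These are the pull-backs of the contact forms of the spaces $\mathbb P^{2k+1}$ by subsystems of $|A|$.

Linear projections show that the inequality in Theorem 1.1 is sharp. The theorem fails for $d=r/2$: for $m\geq k+3$, the projection $\mathbb G(1,m)\dashrightarrow\mathbb G(1,m-k)$ gives a foliation of rank $2k$ and index $k$ on a manifold of coindex $m-2$. We do not know whether $d>r/2$ suffices for arbitrary multivector fields.

Araujo, Corrêa and Massarenti [ACM] set out to classify codimension one Fano distributions of maximal index and to stratify their parameter space by the class. They treated weighted complete intersections, Fano contact manifolds, and Grassmannians of lines with their linear sections. The next two theorems address these problems on every Fano manifold of high index, and the first applies in every codimension. Nothing is assumed about $|A|$: the required sections are constructed from the distribution.

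**Theorem 1.5.** *Let $\mathscr D$ be a distribution of degree zero, rank $r$ and codimension $q$ on a Fano manifold with $\rho(X)=1$. Suppose that $\iota_{\mathscr D}>r/2$.*

1. *If $\mathscr D$ is integrable, then it is a linear projection.*
2. *If $q\ge2$ and $\iota_{\mathscr D}>\min\{2r/3,\ r/2+1\}$, then $\mathscr D$ is integrable.*

The *class* of a nonzero twisted $1$-form $\omega$ is the largest $k$ such that $\omega\wedge(d\omega)^k\ne0$.

**Theorem 1.6.** *Let $X$ be an $n$-dimensional Fano manifold with $\rho(X)=1$.*

1. *If $n\ge3c_X$, then $\gamma$ is an isomorphism.*
2. *If $2k+1<n-2c_X$, then the forms of class at most $k$ in $H^0(X,\Omega_X^1\otimes A^2)$ are exactly the nonzero images under $\gamma$ of the bivectors of rank at most $2k+2$.*

When both inequalities hold, the distributions of degree zero and class at most $k$ are therefore parametrized by the secant variety $\operatorname{Sec}_{k+1}(Gr(2,V))\subset\mathbb P(\wedge^2V)$. Both statements need a restriction of this kind. The map $\gamma$ is not injective on $\mathbb G(2,5)$, where $n=3c_X-3$, and the conclusion of (2) fails for $k=1$ on $\mathbb G(1,4)$ [ACM, §6]. For rational homogeneous spaces, surjectivity of $\gamma$ is due to Kumar [Ku]. For Hermitian symmetric spaces, the case $k=0$ of (2) is contained in [BKM].

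Together, these theorems show that every distribution of degree zero with $\iota_{\mathscr D}>2r/3$ is pulled back from a degree zero distribution on a projective space. Case (4) of the next theorem shows that this inequality must be strict. Recall that $\mathscr D$ is *del Pezzo* if $\iota_{\mathscr D}=r-1$. The codimension one case below is [ACM, Proposition 1.7].

**Theorem 1.7.** *Let $\mathscr D\subsetneq T_X$ be a del Pezzo distribution of rank at least three on a Fano manifold with $\rho(X)=1$. Then, up to isomorphism, one of the following holds:*

1. *$X=\mathbb P^n$ and $\mathscr D$ has degree one;*
2. *$X=Q^n$ and $\mathscr D$ is a linear projection;*
3. *$X=Q^n$ and $\mathscr D$ is the restriction of a codimension one distribution of degree zero on $\mathbb P^{n+1}$;*
4. *$\mathscr D$ is the $G_2$-invariant distribution of rank three on $Q^5$, or the $\operatorname{Spin}_7$-invariant distribution of rank three on $Q^6$. Both are nonsingular and not integrable.*

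The paper is arranged in the following way. Section 2 establishes an analogue of Zak's theorem on tangencies [Za] for chains of two lines. For very ample $A$, Zak's theorems were applied to varieties of minimal rational tangents by Hwang [Hw], and to chains of lines by Hwang and Kebekus [HK]. Section 3 proves a form of Green's linear syzygy theorem [Gr] with moving hyperplanes. These two tools are combined in Section 4 to prove Theorems 1.1 and 1.3. Sections 5, 6 and 7 prove Theorems 1.5, 1.6 and 1.7.

**Notation and Conventions.** The ground field is $\mathbb C$. A distribution is a nonzero saturated subsheaf of $T_X$. We write $\mathbb P(U)$ for the space of lines in $U$, and $\mathscr F(t)=\mathscr F\otimes A^t$. We use the following consequence of generic smoothness.

(S) *If $\psi$ is a quasi-finite morphism of smooth varieties, then the locus where $\dim\ker d\psi\ge k$ has codimension at least $k$.*

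Indeed, $\psi$ is generically an immersion on each component of that locus.

## 2. Lines and tangencies

In this section $A$ is an ample line bundle on a projective manifold $X$ of dimension $n$.

**2.1 (Families of lines).** A *line* is a morphism $\ell\cong\mathbb P^1\to X$ of degree one with respect to $A$. Let $H$ be a component of the normalized space of lines whose members cover $X$. It is projective. Let $\mathcal U\to H$ be the universal family and $e:\mathcal U\to X$ the evaluation map. Put $H_x=e^{-1}(x)$ and $-K_X\cdot\ell=p+2$. For the following facts see [Ko, II.3, IV.2] and [Hw, §1].

There is a dense open set $X^\circ\subset X$, which we shrink when needed, such that every line of $H$ meeting $X^\circ$ is free. The map $e$ is smooth along free lines. So for $x\in X^\circ$ the space $H_x$ is smooth of dimension $p$, though possibly disconnected. A general line avoids any given closed subset of codimension two, and it is *standard*:
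$$T_X|_\ell\cong\mathcal O(2)\oplus\mathcal O(1)^p\oplus\mathcal O^{n-1-p}.$$

For a free line, let $T^+_\ell\subset T_X|_\ell$ be the sum of the summands of positive degree. If $x\ne z$ are points of $\ell$, then $T^+_{\ell,z}$ consists of the values at $z$ of the sections vanishing at $x$. A covector $\xi\in T_x^*X$ extends to a section of $\Omega^1_X|_\ell$ if and only if it annihilates $T^+_{\ell,x}$. The extension is unique, and we denote its value at $z$ by $\xi_z$. The *contact locus* of $\xi$ is
$$H_{x,\xi}=\{\ell\in H_x:\ \xi\text{ extends along }\ell\}.$$

Let $\mathcal C_x\subset T_xX$ be the cone of tangent vectors to the lines of $H_x$. At a standard line the tangent map $H_x\dashrightarrow\mathbb P(T_xX)$ is an immersion, with affine tangent space $T^+_{\ell,x}$. Let $\mathscr S\subset T_X$ be the distribution spanned by the cones $\mathcal C_x$ at general points.

When lines $\ell_i$ pass through a point $z$, we write $T_i=T^+_{\ell_i,z}$, and $v_i$ for a tangent vector of $\ell_i$ at $z$. By *general lines through $z$* we mean lines that are general in arbitrarily chosen components of $H_z$.

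The next lemma says that the second fundamental form of $\mathcal C_z$ is constant along a line. This is familiar from the work of Hwang and Mok, and we include a proof.

**Lemma 2.2.** *Let $\ell$ be standard and write $T^+_\ell/T_\ell=W\otimes\mathcal O(1)$. There are symmetric forms $Q_\xi$ on $W$, linear in $\xi\in H^0(\ell,\Omega^1_X)$, with the following property.*

*For $z\in\ell$, identify $T_{[\ell]}H_z$ and $T^+_{\ell,z}/T_{\ell,z}$ with $W$, using suitable scalings. Let $\ell_t$ be an arc in $H_z$ through $\ell$ with velocity $w$, and let $\xi_t\in H^0(\ell_t,\Omega^1_X)$ with $\xi_0=\xi$. Then the derivative of $(\xi_t)_z$ at $t=0$ restricts to $Q_\xi(w,\cdot)$ on $T^+_{\ell,z}$.*

*Proof.* The space $T_{[\ell]}H=H^0(\ell,T_X/T_\ell)$ contains $\Delta_\ell=H^0(\mathcal O(1))\otimes W$. We have $T_{[\ell]}H_z=s_z\otimes W$, where $s_z$ vanishes at $z$.

Extend $\xi$ to sections $\zeta_{\ell'}\in H^0(\ell',\Omega^1_X)$ for $\ell'$ near $\ell$. Their pairings with normal vector fields are constants, so $\zeta$ is a $1$-form on $H$. It annihilates the subspaces $\Delta_{\ell'}$. Hence $d\zeta|_{\Delta_\ell}$ depends only on $\xi$, and does so linearly. Since $\zeta$ vanishes on every $H_z$, we have $d\zeta(sw,sw')=0$ for all $s$. Therefore
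$$d\zeta(sw,s'w')=(s\wedge s')\,Q_\xi(w,w')$$
with $Q_\xi$ symmetric.

In coordinates $x_i$ near $z$, the pull-back of $\zeta$ to $\mathcal U$ is $\sum\zeta_i\,e^*dx_i$, where the $\zeta_i$ are the components of $\zeta_{\ell'}$ at the marked point. If $a$ is tangent to $H_z$, then $d\zeta(a,b)=\sum a(\zeta_i)\,dx_i(de(b))$ for every tangent vector $b$ of $\mathcal U$. Taking $b$ over $\Delta_\ell$ gives the assertion. ∎

We also regard $Q_\xi$ as a form on $T^+_{\ell,z}$.

**2.3 (Chains).** A *chain* $(x,\ell_1,z,\ell_2,y)$ consists of a line $\ell_1$ with two marked points mapping to $x,z$, and a line $\ell_2$ with two marked points mapping to $z,y$. Chains form a projective scheme $M$, with endpoint map $\varepsilon=(x,y)$. The open set $M^\circ=\varepsilon^{-1}(X^\circ\times X^\circ)$ is smooth of dimension $n+2p+2$.

At a chain of $M^\circ$ with $z\ne x,y$, tangent vectors are represented by pairs $u_i\in H^0(\ell_i,T_X)$ with $u_1(z)=u_2(z)$. We have $d\varepsilon(u_1,u_2)=(u_1(x),u_2(y))$. In particular $dz$ maps $\ker d\varepsilon$ onto $T_1\cap T_2$.

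By bend and break, there are only finitely many lines with two marked points mapping to two given distinct points.

**Lemma 2.4.** *Fix $x\in X^\circ$, $y\in X$ and $\xi\in T^*_xX$. There are only finitely many chains from $x$ to $y$ with $z\ne x,y$, $\ \ell_1\in H_{x,\xi}$ and $\xi_z(v_2)\ne0$.*

*Proof.* Otherwise there is a nonconstant morphism $\Gamma\to M$ from a smooth projective curve whose general point is such a chain. By bend and break, $z:\Gamma\to X$ is nonconstant, so $b=\deg z^*A>0$. Let $S_i\to\Gamma$ be the two ruled surfaces. Each has a section $C_i$ contracted to the endpoint, and a different section $Z_i$ mapped to $X$ by $z$.

All fibers of $S_1$ are free lines, so $\Omega^1_X|_{S_1}(-C_1)$ has no nonzero section on any fiber. Its direct image is zero and its first direct image is locally free. The obstruction to extending $\xi$ from $C_1$ to $S_1$ is a section of the latter which vanishes generically. Hence $\xi$ extends. Restricting the extension to $Z_1$ gives a morphism $z^*T_X\to\mathcal O_\Gamma$. By assumption the composition
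$$T_{S_2/\Gamma}|_{Z_2}\to z^*T_X\to\mathcal O_\Gamma$$
is nonzero. Thus $Z_2^2\le0$.

On the other hand, $Z_2-C_2$ is numerically a multiple of a fiber. Since $A$ has degrees $b$, $0$ and $1$ on $Z_2$, $C_2$ and a fiber, this multiple is $b$. So $Z_2^2=Z_2\cdot C_2+b>0$, a contradiction. ∎

**Proposition 2.5.**

1. *Let $x\in X^\circ$ and $\xi\in T_x^*X$. Let $\Phi$ be an irreducible variety of pointed lines $(\ell_1,z)$ with $\ell_1\in H_{x,\xi}$ and $z\in X^\circ\setminus\{x\}$. Let $Z$ be the variety swept out by $z$. For general $(\ell_1,z)\in\Phi$, the standard lines $\ell_2\in H_z$ with*
$$\xi_z(v_2)\ne0,\qquad\dim(T_zZ\cap T_2)\ge k$$
*have codimension at least $k$ in $H_z$.*

2. *Let $\ell_1,\ell_2$ be general lines through a general point. The covectors $\xi\in T_1^\perp$ with*
$$\xi(v_2)\ne0,\qquad\dim(T_2\cap\ker Q_\xi)\ge k$$
*have codimension at least $k$ in $T_1^\perp$. Here $Q_\xi$ is regarded as a form on $T_1$.*

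*Proof.* (1) We may assume that $\Phi$ is smooth and submersive over $Z$. The chains with $(\ell_1,z)\in\Phi$, $y\ne z$ and $\xi_z(v_2)\ne0$ form a smooth variety. On it the map $y$ is quasi-finite by Lemma 2.4. Given $w\in T_zZ\cap T_2$, move $(\ell_1,z)$ in $\Phi$ so that $z$ has velocity $w$. Move $\ell_2$ by a section $u_2$ with $u_2(z)=w$ and $u_2(y)=0$. This shows that $\dim\ker dy\ge\dim(T_zZ\cap T_2)$. Now apply (S) and restrict to a general fiber over $\Phi$.

(2) Consider the smooth variety of chains of standard lines in $M^\circ$ with $z\ne x,y$, together with $\xi\in H^0(\ell_1,\Omega^1_X)$ such that $\xi_z(v_2)\ne0$. The map $\Psi=(\xi_x,y)$ to $T^*X\times X$ is quasi-finite by Lemma 2.4.

Let $w\in T_2\cap\ker Q_\xi$. Choose a vector in $\ker d\varepsilon$ along which $z$ has velocity $w$. It moves $\ell_1$ in $H_x$ with velocity proportional to the class of $w$ in $W$. By Lemma 2.2 applied at $x$, for any lift of this vector the derivative of $\xi_x$ annihilates $T^+_{\ell_1,x}$. We can therefore correct the lift, by varying $\xi$ alone, so that this derivative is zero. Thus $\dim\ker d\Psi\ge\dim(T_2\cap\ker Q_\xi)$. Apply (S) and restrict to the fiber over a general chain. ∎

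We mostly use (1) with $k=1$: if $T_zZ\cap T_2\ne0$ for general lines $\ell_2$ through $z$, then $\xi_z$ annihilates $\mathscr S_z$.

**Corollary 2.6.** *Suppose that $T_1\cap T_2\ne0$ for any two general lines through a general point.*

1. *For general $x$, every component of $\mathcal C_x$ spans $\mathscr S_x$. Moreover $\det(T_X/\mathscr S)$ has degree zero on the lines of $H$.*
2. *Let $\ell_1,\ell_2$ be general lines through a general point $z$. If $T_1\cap T_2\cap T_3\ne0$ for general lines $\ell_3$ through $z$, then $T_1+T_2=\mathscr S_z$.*

*Proof.* (1) Let $\xi$ annihilate one component of $\mathcal C_x$. Apply Proposition 2.5(1) to the standard lines $\ell_1$ of the corresponding component of $H_x$, with $z$ moving on $\ell_1$. Here $T_zZ=T_1$, so $\xi_z$ annihilates $\mathscr S_z$ for general $z\in\ell_1$. Since $\mathscr S$ is a subbundle along a general line, this holds at every point of $\ell_1$, including $x$. This proves the first claim. It also shows that the subbundle $\mathscr S^\perp|_{\ell_1}$ of $\Omega^1_X|_{\ell_1}$ is spanned by global sections, hence trivial.

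(2) Let $\Sigma$ be the component of a fiber of $\varepsilon$ through a general chain. By generic smoothness, the image of $d\varepsilon$ is constant on a dense open subset of $\Sigma$. So is its intersection with $T_xX\times0$, which is
$$\Lambda=\{u_1(x):\ u_1\in H^0(\ell_1,T_X),\ u_1(z)\in T_2\}.$$
A covector $\xi$ annihilates $\Lambda$ exactly when it extends along $\ell_1$ and $\xi_z\in(T_1+T_2)^\perp$. Apply Proposition 2.5(1) to such a $\xi$ and to the pointed lines $(\ell_1,z)$ coming from $\Sigma$. Here $T_zZ=T_1\cap T_2$, so $\xi_z$ annihilates $\mathscr S_z$. Thus $(T_1+T_2)^\perp\subset\mathscr S_z^\perp$. The other inclusion is clear. ∎

## 3. Linear syzygies

In this section we prove the algebraic statement behind Theorem 1.1. Let $T,R,U$ be finite dimensional vector spaces with $\dim U=j+1$. Let $Q_\xi:T\to R$ be linear maps depending linearly on $\xi\in U$. They induce a Koszul map
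$$\delta:\wedge^aT\otimes U\to\wedge^{a-1}T\otimes R .$$
Green's theorem [Gr] says that if $a>j$ and $\ker\delta\ne0$, then the maps $Q_\xi$ have many kernel vectors. Proposition 2.5(2) controls only the kernel vectors in a subspace, and only for $\xi$ outside a hyperplane. We compensate by letting the subspace and the hyperplane move.

**Proposition 3.1.** *Let $Y$ be a smooth variety, $P\subset T\otimes\mathcal O_Y$ a subbundle, and $h:Y\to\mathbb P(U^*)$ a smooth morphism. Let $L_y\subset\mathbb P(U)$ be the hyperplane $h(y)$. Assume that for all $y$ and $k$,*
$$\operatorname{codim}\{[\xi]\in\mathbb P(U)\setminus L_y:\ \dim(P_y\cap\ker Q_\xi)\ge k\}\ge k.\tag{$*$}$$
*Let $a>j$ and $\tau\in\ker\delta$. If $\tau\in(\wedge^{j+1}P_y\wedge\wedge^{a-j-1}T)\otimes U$ for every $y$, then $\tau=0$.*

*Proof.* Suppose first that $j=0$, and let $\xi$ span $U$. Then $\tau\in\wedge^a\ker Q_\xi$, and $\ker Q_\xi$ injects into $T/P_y$ by $(*)$. Since $\tau$ maps to zero in $\wedge^a(T/P_y)$, it vanishes.

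Now assume $j\ge1$. Write $\mathbb P=\mathbb P(U)$. Let $\pi:\mathbb P\times Y\to\mathbb P$ be the projection, and let $I=\bigcup_y L_y\times\{y\}$ be the incidence divisor.

*Step 1: a cohomology class.* The maps $Q_\xi$ define a complex $\mathcal K$ on $\mathbb P$ with
$$\mathcal K^i=\wedge^{a-i}T\otimes S^iR\otimes\mathcal O_{\mathbb P}(i-j-2),\qquad0\le i\le a .$$
The groups $H^k(\mathcal K^i)$ vanish except for $k=j$, $i\le1$, and for $k=0$, $i\ge j+2$. By Serre duality, $H^j(\mathcal K^0)\to H^j(\mathcal K^1)$ is $\delta$. Hence $\mathbb H^j(\mathbb P,\mathcal K)=\ker\delta$, and we regard $\tau$ as a class in this group.

*Step 2: exactness away from $I$.* Let $\mathcal K_b(P)$ be the complex on $\mathbb P\times Y$ obtained by replacing $T$ with $P$ and $a$ with $b$. We claim that outside $I$ it is exact in degrees less than $b$.

Near a point where $P\to R\otimes\mathcal O_{\mathbb P}(1)$ has kernel of dimension $\kappa$, this map is the direct sum of an isomorphism and a map whose source has rank $\kappa$. As the characteristic is zero, $\mathcal K_b(P)$ is there quasi-isomorphic to a complex of free modules in degrees $b-\kappa,\dots,b$.

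Suppose that the claim fails. Localize at a generic point of the support, outside $I$, of the cohomology in degrees less than $b$. That cohomology then has finite length, and by $(*)$ the local ring has depth at least $\kappa$. The acyclicity lemma [PS, Lemme 1.8] says that a free complex of length at most the depth is exact before its last term, provided that its cohomology there has finite length. This contradiction proves the claim.

Let $G_s\subset\pi^*\mathcal K$ be the subcomplex spanned by the exterior products with at most $s$ factors outside $P$. Then
$$G_s/G_{s-1}=\wedge^s(T/P)\otimes\mathcal K_{a-s}(P).$$
So outside $I$ the complex $G_s$ is exact in degrees less than $a-s$.

*Step 3: differentiation along $Y$.* From now on we use the analytic topology. Differentiation along $Y$ commutes with the differential of $\pi^*\mathcal K$ and maps $G_s$ to $G_{s+1}\otimes\Omega^1_Y$. Put $s=a-j-1$, and let $\mathcal D$ be the total complex of
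$$G_s\to G_{s+1}\otimes\Omega^1_Y\to G_{s+2}\otimes\Omega^2_Y\to\cdots .$$
Outside $I$, the $k$-th term is exact in degrees less than $j+1-k$. Thus $\mathcal D$ is exact there in degrees at most $j$, and
$$\mathbb H^j\big((\mathbb P\times Y)\setminus I,\mathcal D\big)=0 .$$
Moreover $\mathcal D$ is a subcomplex of the total complex of $\pi^*\mathcal K\otimes\Omega_Y^\bullet$. The latter is quasi-isomorphic to $\pi^{-1}\mathcal K$ by the relative Poincaré lemma.

Let $\mathcal K'\subset\mathcal K$ be the intersection over all $y$ of the complexes $G_s|_{\mathbb P\times\{y\}}$. Its $i$-th term is again a sum of copies of $\mathcal O(i-j-2)$. By the hypothesis on $\tau$ and the computation of Step 1, $\tau$ comes from $\mathbb H^j(\mathbb P,\mathcal K')$. Sections of $\pi^{-1}\mathcal K'$ are constant along $Y$, so $\pi^{-1}\mathcal K'$ is a subcomplex of $\mathcal D$. Hence the class
$$\pi^{-1}\tau\in\mathbb H^j(\mathbb P\times Y,\pi^{-1}\mathcal K)$$
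comes from $\mathcal D$, and so vanishes outside $I$. It therefore lifts to the cohomology with supports in $I$.

*Step 4: removing the support.* Since $h$ is smooth, $I\to\mathbb P$ is a submersion. So near each point of $I$ the pair $(\mathbb P\times Y,I)$ is a product over an open subset of $\mathbb P$. The Thom isomorphism therefore holds with coefficients in $\pi^{-1}\mathcal K$ (see [KS, §3.3]). That is, cup product with the class $\vartheta\in H^2_I(\mathbb P\times Y,\mathbb Z)$ of $I$ is an isomorphism
$$\mathbb H^{j-2}(I,\pi^{-1}\mathcal K)\cong\mathbb H^j_I(\mathbb P\times Y,\pi^{-1}\mathcal K).$$

Pull back to $\mathbb P\times\{y\}$, and let $i:L_y\to\mathbb P$ be the inclusion. We find that $\tau$ is the image of $\eta\cup\vartheta_y$, where $\eta\in\mathbb H^{j-2}(L_y,i^{-1}\mathcal K)$ and $\vartheta_y\in H^2_{L_y}(\mathbb P,\mathbb Z)$ is the class of $L_y$. Because $\mathcal K$ is a complex of $\mathcal O_{\mathbb P}$-modules, this product depends only on the image of $\vartheta_y$ in $H^2_{L_y}(\mathbb P,\mathcal O_{\mathbb P})$. That image is zero by the exponential sequence, since the class of a divisor comes from $H^1_{L_y}(\mathbb P,\mathcal O^*_{\mathbb P})$. Hence $\tau=0$. ∎

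## 4. Twisted multivector fields

In this section we prove Theorems 1.1 and 1.3. We first assume that $X$ has a covering family of lines $H$, and we keep the notation of Section 2.

**4.1 (The rationally connected quotient).** By [Ko, IV.4.16], a dense open subset of $X$ admits a proper morphism whose general fibers $F$ are the equivalence classes for connected chains of lines of $H$. Such an $F$ is smooth and rationally connected. A line bundle on $X$ of degree zero on these lines is numerically trivial on $F$ by [Ko, IV.3.13.3], hence trivial on $F$. In particular $-K_F=(p+2)A|_F$. If $\rho(X)=1$, then $F=X$.

**Lemma 4.2.** *Let $L$ be a line bundle of degree zero on the lines of $H$. Every section of $\Omega^k_X\otimes L$ is killed by contraction with vectors tangent to $F$. In particular, under the hypothesis of Corollary 2.6 we have $\mathscr S|_F=T_F$.*

*Proof.* The bundle $(\Omega^k_X\otimes L)|_F$ is filtered with quotients $\Omega^i_F\otimes\wedge^{k-i}N^*_{F/X}$. The normal bundle is trivial and $H^0(F,\Omega_F^i)=0$ for $i>0$. So every section lies in $\wedge^kN^*_{F/X}$. By Corollary 2.6(1) this applies to the twisted form defining $\mathscr S$, and gives $T_F\subset\mathscr S|_F$. The other inclusion is clear. ∎

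Fix a nonzero section $\sigma$ of $\wedge^rT_X(-d)$, and set $q=n-r$. It corresponds to a section $\omega$ of $\Omega^q_X\otimes L$, where $L=\det T_X\otimes A^{-d}$. Put
$$t=L\cdot\ell=p+2-d .$$
Restricting $\omega$ to a general line shows that $t\ge0$.

**Lemma 4.3.** *Suppose that $t>0$ and that $\ell$ is standard. At every $z\in\ell$, the contraction of $\sigma_z$ with more than $r-d$ covectors from $(T^+_{\ell,z})^\perp$ is zero.*

*Proof.* Regard $\omega$ as a form of weight one on the complement of the zero section in $L^{-1}$. Then $\omega=i_Ed\omega$, where $E$ is the Euler field. The form $d\omega$ is a section of $\wedge^{q+1}\widehat\Omega\otimes L$, where
$$0\to\Omega^1_X\to\widehat\Omega\to\mathcal O_X\to0$$
is the extension with class $c_1(L)$. Since $t\ne0$, we have $\widehat\Omega|_\ell\cong\mathcal O(-1)^{p+2}\oplus(T_\ell^+)^\perp$, and the last summand is trivial of rank $n-1-p$.

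For degree reasons, every term of $d\omega$ along $\ell$ has at least $q+1-t$ factors in $(T^+_\ell)^\perp$. The same holds for $\omega=i_Ed\omega$. Hence $\omega\wedge\wedge^m(T^+_\ell)^\perp=0$ for
$$m>(n-1-p)-(q+1-t)=r-d .$$
Exterior multiplication of $\omega$ by a covector corresponds to contraction of $\sigma$, so this is the assertion. ∎

**Proposition 4.4.** *Suppose that $t>0$. Assume either that $d>2r/3$, or that $d>r/2$ and $\sigma$ is decomposable at the general point. Then $\dim F\le p+1+r-d$.*

*Proof.* By Lemma 4.2, it suffices to verify the hypothesis of Corollary 2.6 and to show that $\operatorname{rk}\mathscr S\le p+1+r-d$.

*Case 1: $d>2r/3$.* Let $\ell_1$ be a general line through a general point $z$. Let $j$ be the largest integer such that some contraction of $\sigma_z$ with $j$ covectors from $T_1^\perp$ is nonzero. Since $\mathcal U$ is irreducible, $j$ does not depend on the component of $H_z$. Lemma 4.3 gives $j\le r-d$, so $r>3j$.

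Take three general lines through $z$. Contract $\sigma_z$ with as many covectors from $T_1^\perp\cup T_2^\perp\cup T_3^\perp$ as possible while keeping the result nonzero. At most $3j$ covectors are used. So the result is a multivector of positive degree in the exterior algebra of $T_1\cap T_2\cap T_3$, and this intersection is nonzero. Corollary 2.6 applies and gives $T_1+T_2=\mathscr S_z$.

We claim that $\dim\mathscr S_z/T_1\le j$, which proves the bound. Suppose not. Let $U\subset T_1^\perp$ be a general subspace of dimension $j+1$, with basis $\xi_0,\dots,\xi_j$. Put $a=r-j$ and
$$\tau=\sum_{i=0}^j(-1)^i\,\sigma_z(\xi_0,\dots,\widehat{\xi_i},\dots,\xi_j)\otimes\xi_i .$$
By the definition of $j$, this is a nonzero element of $\wedge^aT_1\otimes U$. We check the hypotheses of Proposition 3.1 for the maps $Q_\xi:T_1\to W^*$.

Move $\ell_1$ in $H_z$ with velocity $w\in W$, and move the $\xi_i$ with it. The identity $\sigma_z(\xi_0,\dots,\xi_j)=0$ persists. By Lemma 2.2 its derivative is
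$$\sum_i(-1)^i\,Q_{\xi_i}(w,\cdot)\,\lrcorner\,\sigma_z(\xi_0,\dots,\widehat{\xi_i},\dots,\xi_j)=0 .$$
Thus $\delta\tau=0$.

Now keep $\ell_1$ fixed and let $\ell_2$ vary in a small Zariski open subset $Y$ of $H_z$. Put $P=T_1\cap T_2$ and $h(\ell_2)=[v_2|_U]$. Since $U$ is general and $\dim\mathscr S_z/T_1\geq j+1$, we have $U\cap\mathscr S_z^\perp=0$. As $T_1+T_2=\mathscr S_z$, the map $T_2\to U^*$ is onto, so $h$ is smooth. By Proposition 2.5(2) and Bertini's theorem, condition $(*)$ holds for a general pair $(U,\ell_2)$. So it holds on all of $Y$ after shrinking.

Finally, $\sigma_z$, and therefore $\tau$, is killed by contraction with any $j+1$ elements of $T_2^\perp$. The restrictions of these elements to $T_1$ are all the covectors annihilating $P$. Hence $\tau\in(\wedge^{a-j}P\wedge\wedge^jT_1)\otimes U$, and $a-j=r-2j\ge j+1$. Proposition 3.1 gives $\tau=0$, a contradiction.

*Case 2: $\sigma$ is decomposable and $d>r/2$.* Let $\mathscr D$ be the distribution of rank $r$ defined by $\sigma$. On a general line it is a subbundle of degree at least $d$. Its positive part $\mathscr D^+$ lies in $T^+_\ell$ and has rank at least $d$. Indeed, if $\ell$ is not tangent to $\mathscr D$, then all summands of $\mathscr D|_\ell$ have degree at most one. If the general line is tangent, then $\mathcal C_x\subset\mathscr D_x$, so $\mathscr D^+=T^+_\ell$ has rank $p+1\ge d$.

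Since $2d>r$, the spaces $\mathscr D^+_z$ of any two general lines through $z$ meet nontrivially. This gives the hypothesis of Corollary 2.6.

For general $x$, project $\mathcal C_x$ to $T_xX/\mathscr D_x$. Along a component of a general fiber, the space $\Lambda=\mathscr D_x+T^+_{\ell,x}$ is generically constant. The tangent space of the fiber contains $\mathscr D^+_x$. The image of $\mathscr D^+$ in $W\otimes\mathcal O(1)$ has the form $W'\otimes\mathcal O(1)$. So the variety $Z$ swept out by the corresponding lines satisfies $T_zZ\supset\mathscr D^+_z$. By Proposition 2.5(1), the extension of every $\xi\in\Lambda^\perp$ annihilates $\mathscr S$ along $\ell$. Therefore
$$\mathscr S_x\subset\mathscr D_x+T^+_{\ell,x}.\tag{4.a}$$
The right side has dimension at most $p+1+r-d$. ∎

*Proof of Theorem 1.3.* By Miyaoka's theorem [Mi], the cotangent bundle of a non-uniruled manifold is nef on general complete intersection curves of high degree. So $X$ is uniruled. A general minimal rational curve $C$ is standard, and the summands of $\wedge^rT_X|_C$ have degree at most $r+1$. Thus
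$$d\,(A\cdot C)\le r+1.\tag{4.b}$$
Our assumptions imply $2d>r+1$, so $C$ is a line. Let $F$ be as in 4.1, so that $\iota=p+2=d+t$.

If $t=0$, Lemma 4.2 applied to $\omega$ gives $\dim F\le n-q=r$.

If $t>0$, Proposition 4.4 gives $\dim F+1-\iota\le r-d$. Since $r-d<d\le\iota-1$, we get $\iota>\frac12\dim F+1$. By Wiśniewski's theorem [Wi], a Fano manifold with such an index has Picard number one. As $F$ contains lines, $A|_F$ generates $\operatorname{Pic}(F)$. ∎

**Proposition 4.5.** *The conclusion of Theorem 1.1 also holds if $d>r/2$ and the section is decomposable at the general point.*

*Proof of Theorem 1.1 and Proposition 4.5.* Let $C$ be a general minimal rational curve. If $C$ is not a line, then (4.b) forces $A\cdot C=2$ and $2d=r+1$. In that case $\sigma_x\in v\wedge\wedge^{r-1}T^+_{C,x}$, where $v$ is tangent to $C$. Differentiating $v\wedge\sigma_x=0$ along the cone of minimal rational tangents gives $T^+_{C,x}\wedge\sigma_x=0$. So $T^+_C$ has rank exactly $r$, whence $-K_X\cdot C=r+1$ and $\iota_X=d$. Then $\sigma$ is a nonzero holomorphic $(n-r)$-form on a Fano manifold, which is impossible.

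So $C$ is a line, and $t=\iota_X-d>0$ for the same reason. Since $F=X$, Proposition 4.4 gives $c_X=n-1-p\le r-d$. ∎

*Proof of Corollary 1.2.* Parts (1) and (2) are special cases of Theorem 1.1. For (3), put $r=n-q$ and $d=\iota_X-t\ge r-c_X+1$. Since $r\ge3c_X-2$, we have $d>2r/3$. A nonzero section would give $c_X\le r-d\le c_X-1$. ∎

## 5. Distributions of maximal index

In this section and the next, $X$ is a Fano manifold with $\rho(X)=1$ and coindex $c$, and $n>2c$. Then $2\iota_X>n+1$, so minimal rational curves are lines. On a standard line $T^+_\ell$ has corank $c$, hence $T_1\cap T_2\ne0$. By Corollary 2.6 and Lemma 4.2, every component of $\mathcal C_x$ spans $T_xX$ for $x\in X^\circ$.

**Lemma 5.1.** *We have $H^0(X,\Omega^1_X(1))=0$. Moreover $\dim H_{x,\xi}\le c-1$ for all $x\in X^\circ$ and $\xi\ne0$.*

*Proof.* A section of $\Omega^1_X(1)$ pulls back to zero on every line. So it annihilates $\mathcal C_x$, and hence vanishes.

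A component of $H_{x,\xi}$ of dimension $m$ sweeps out a variety $Z$ of dimension $m+1$, by bend and break. The covector $\xi_z$ is nonzero, so $\xi_z(v_2)\neq0$ for general $\ell_2$. Proposition 2.5(1) gives $T_zZ\cap T_2=0$, so $m+1\le c$. ∎

**5.2 (Forms on the cone).** Let $\widehat X$ be the complement of the zero section in $A^{-1}$, with Euler field $E$. The $1$-forms of weight one on $\widehat X$ are the sections of the bundle $J$ of $1$-jets of $A$. It fits in a sequence
$$0\to\Omega^1_X(1)\to J\to A\to0 .$$
By Lemma 5.1, $H^0(X,J)=\{ds:s\in V\}$. For $\omega\in H^0(X,\Omega^q_X(q+1))$ we have $d\omega\in H^0(X,\wedge^{q+1}J)$ and $i_Ed\omega=(q+1)\omega$. For a line $\ell$, the jet bundle of $A|_\ell$ is trivial. So restriction of jets gives a morphism
$$J|_\ell\to H^0(\ell,A)\otimes\mathcal O_\ell.\tag{5.a}$$

Let $\mathscr D$ be as in Theorem 1.5, with normal sheaf $N$ and defining form $\omega\in H^0(X,\Omega^q_X(q+1))$. Its index is $d=r-c$. So $r>2c$ and
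$$p=q+r-1-c\ge q+c.\tag{5.b}$$
We shrink $X^\circ$ so that $\omega$ has no zeros on it.

*Proof of Theorem 1.5(1).* Since $\mathscr D$ is integrable, $d\omega$ is decomposable. The open set $X'=\{d\omega\ne0\}$ has complement of codimension at least two. On $X'$ the form $d\omega$ trivializes the determinant of a subbundle $\mathscr G\subset J$ of rank $q+1$. The pull-back of $\mathscr G$ is the conormal bundle of a regular foliation on $\widehat X|_{X'}$. We show that $\mathscr G$ is trivial by constructing a connection on it.

*Step 1: good lines.* Call a free line $\ell$ *good* if $d\omega$ is nonzero on $\wedge^{q+1}H^0(\ell,J^*)$. This is an open condition, because $H^1(\ell,J^*)=0$. The values of this pairing are constants. So a good line lies in $X'$, and $\mathscr G|_\ell$ is trivial.

Let $x\in X^\circ$ and $\ell\in H_x$. The image of $H^0(\ell,J^*)$ in $J_x^*$ maps onto $T^+_{\ell,x}$, and it contains the Euler direction by (5.a). The quotient of $\mathscr G_x^*$ by the Euler direction is $N_x$. Thus $\ell$ is good unless $\ell\in H_{x,\xi}$ for some nonzero $\xi\in N_x^*$. By Lemma 5.1 such lines form a set of dimension at most $q+c-2$. By (5.b) this set has codimension at least two in $H_x$.

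*Step 2: connections along good lines.* The conormal bundle of a regular foliation carries Bott's connection along the leaves. In our case, its extensions to $\mathbb C^*$-invariant connections are the sections of an affine bundle $\mathcal P\to X'$ modelled on $\mathscr G(-1)\otimes\operatorname{End}\mathscr G$. On a good line this vector bundle is a sum of copies of $\mathcal O(-1)$, so it has no cohomology. Hence $\mathcal P|_\ell$ has a unique section $\nabla^\ell$, which depends algebraically on $\ell$.

*Step 3: independence of the line.* Take a component of $M^\circ$, and let $\Sigma$ be a component of the general fiber of $\varepsilon$ over its image. It is smooth and projective. The map $z:\Sigma\to X$ is nonconstant because $T_1\cap T_2\ne0$. By Step 1, both lines are good outside a subset of codimension at least two in $\Sigma$.

Outside that subset, transport along $\ell_1$ identifies $z^*\mathscr G$ with the trivial bundle with fiber $\mathscr G_x$. So $\nabla^{\ell_1}(z)-\nabla^{\ell_2}(z)$ is a tuple of sections of $z^*A^{-1}$. These extend to $\Sigma$ and therefore vanish.

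By descent along the smooth map $e$, the $\nabla^\ell$ define a section $\nabla$ of $\mathcal P$ over the open set $X''$ covered by good lines. Since $X''$ contains a complete curve and $\rho(X)=1$, its complement has codimension at least two.

*Step 4: conclusion.* The cone over a good line is $\mathbb C^2\setminus\{0\}$, and it has no nonzero invariant holomorphic $1$-form. So the connection matrix of $\nabla$ on this cone, in a frame of $\mathscr G|_\ell$, is zero. In particular $\nabla_E$ kills pulled back sections of $\mathscr G$. Thus $\nabla$ descends to a connection on $\mathscr G|_{X''}$.

A general very free rational curve lies in $X''$. On it $\mathscr G$ is trivial, because it has a connection, while $\Omega^2_X$ is negative. So the curvature of $\nabla$ vanishes. As $X''$ is simply connected, $\mathscr G|_{X''}$ has a holomorphic frame. By Hartogs' theorem and 5.2, this frame has the form $ds_0,\dots,ds_q$ with $s_i\in V$. Hence $\omega$ is a constant multiple of $i_E(ds_0\wedge\dots\wedge ds_q)$. ∎

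*Proof of Theorem 1.5(2).* Suppose that $q\geq2$ and that the map $\beta:\wedge^2\mathscr D\to N$ induced by the Lie bracket is nonzero. We show that $d\le2r/3$ and $d\le r/2+1$.

A general line $\ell$ is not tangent to $\mathscr D$. By (4.a), $\mathscr D\cap T_\ell^+$ has generic rank $r-c=d$. It contains $\mathscr D^+$, which has rank at least $d$. Comparing degrees gives
$$\mathscr D|_\ell\cong\mathcal O(1)^d\oplus\mathcal O^c,\qquad N|_\ell=T^+_\ell/\mathscr D^+\cong T_\ell\oplus\mathcal O(1)^{q-1}.$$
In particular
$$\beta(\wedge^2\mathscr D^+)\subset T_\ell.\tag{5.c}$$

Let $x\in\ell$, and let $\lambda\in N^*_x$ be a nonzero covector vanishing on the tangent vector $v$ of $\ell$. It extends to a surjection $N|_\ell\to\mathcal O(1)$, whose value at $z$ we denote by $\lambda_z$. Let $K_z\subset\mathscr D_z$ be the kernel of the skew form $\lambda_z\circ\beta$. By (5.c), $\mathscr D^+_z$ is isotropic. The spaces $K_z\cap\mathscr D^+_z$ are the fibers of a subbundle $\mathcal O(1)^f$. Indeed they are the kernels of $\mathscr D^+\to(\mathscr D/\mathscr D^+)^*(1)$, a map between sums of copies of $\mathcal O(1)$.

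Choose the triple $(x,\ell,\lambda)$ general. Since $\mathcal C_x$ dominates $N_x$ and $q\ge2$, the pair $(x,\lambda)$ is general. So $\lambda\circ\beta$ has rank $2k>0$. Isotropy of $\mathscr D^+_x$ gives
$$k\le c,\qquad f\ge d-k .$$

The cone $\mathcal C_x\cap\lambda^\perp$ has tangent space $T^+_{\ell,x}\cap\lambda^\perp$ at $v$. Project this cone from $K_x$. The fiber through $v$ has tangent space $K_x\cap\mathscr D^+_x$, and gives an $f$-dimensional family of lines. Along it the space
$$\Lambda=K_x+(T^+_{\ell,x}\cap\lambda^\perp)$$
is generically constant. Its dimension is $(r-2k)+(n-c-1)-f\le n-k-1\le n-2$.

Choose a pencil of covectors in $\Lambda^\perp$. For each general line of the family, some member of the pencil annihilates $T^+_{\ell,x}$. So through a general line of the family there is an irreducible subfamily $\Phi$ of dimension at least $f-1$ contained in one contact locus $H_{x,\xi}$, with $\xi\ne0$. Lemma 5.1 gives $f\le c$. Hence $d\le2c$, that is, $d\le2r/3$.

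For the second inequality, let $Z$ be the variety swept out by $\Phi$. Take $\ell_1\in\Phi$ and $z\in\ell_1$ general. The description of the subbundle $\mathcal O(1)^f$ gives $\dim(T_zZ\cap K_z)\ge f-1$. Let $G\subset H_z$ be the component through $\ell_1$ of the divisor of lines tangent to $\lambda_z^\perp$. For general $\ell_2\in G$ the triple $(z,\ell_2,\lambda_z)$ is general, so $\dim(T_2\cap K_z)=f$.

We claim that $\xi_z(v_2)\ne0$. The covectors $\xi_z$ and $\lambda_z$ are independent, since only the first annihilates $T_1$. If the claim failed, both would vanish on the hyperplane $T_2\cap\lambda_z^\perp$ of $T_2$. Then a dense subset of $G$ would be covered by a pencil of contact loci. Lemma 5.1 would give $p-1\le c$, contrary to (5.b).

Since $G$ is a divisor, Proposition 2.5(1) now gives $\dim(T_zZ\cap T_2)\le1$. Intersecting inside $K_z$, we obtain
$$1\ge(f-1)+f-(r-2k)\ge2d-r-1 .$$
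So $d\le r/2+1$. ∎

## 6. Codimension one distributions

In this section we invert the Gaussian map. We construct a section on the space of chains and descend it to $X\times X$. Descent of a two-point section from curves of degree two is also the central step in the classification of Fano contact manifolds; see [OA], [HLW] and the account in [Fu]. For very ample $A$, the surjectivity in the next lemma is due to Hwang and Kebekus [HK].

**Lemma 6.1.** *Suppose that $n\ge3c$ and $c\ge2$. Then $M^\circ$ is irreducible, and $\varepsilon:M^\circ\to X^\circ\times X^\circ$ is surjective with connected fibers.*

*Proof.* *Step 1: the Stein factorization of $\varepsilon$ is étale.* Suppose that $T_1+T_2\ne T_zX$ for two general lines. Then $\dim(T_1\cap T_2)>n-2c\ge c$, so $T_1\cap T_2\cap T_3\ne0$. This contradicts Corollary 2.6(2). Hence $d\varepsilon$ is generically onto on every component of $M^\circ$. So every component maps onto $X^\circ\times X^\circ$, with fibers of dimension at least $n-2c\ge c$.

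Suppose that the finite part of the Stein factorization is ramified along a divisor. Take a general point of this divisor, with image $(x,y)$, and let $\Sigma\subset M^\circ$ be the fiber over it. Pairs of points lying on a line of $H$ have codimension at least $c\ge2$. So $x$ and $y$ do not lie on such a line.

A local equation $g$ of the branch divisor pulls back to a function vanishing to order at least two. Thus the nonzero covector $dg=(\xi,\xi')$ annihilates the image of $d\varepsilon$ along $\Sigma$. By symmetry assume $\xi\ne0$. That image contains $T^+_{\ell_1,x}\times0$, so $\ell_1\in H_{x,\xi}$ for every chain in $\Sigma$.

The map $\Sigma\to H_x$ is finite. Indeed, on a complete curve contracted by it, $z$ would be nonconstant by bend and break. It would then cover $\ell_1$ and pass through $x$, giving a line through $x$ and $y$. So $\dim H_{x,\xi}\ge c$, contrary to Lemma 5.1. By purity of the branch locus, the Stein factorization is étale.

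*Step 2: $H_x$ is connected.* Let $\mathcal U\to X_1\to X$ be the Stein factorization of $e$. If $X_1\ne X$, there is a prime ramification divisor $D\subset X_1$, because $X$ is simply connected. We view the lines of $H$ as curves in $X_1$. Free lines avoid $D$, since $e$ is smooth along them. Each irreducible component of the family of non-free lines sweeps out an irreducible proper subvariety of $X_1$. So every line through a general point of $D$ is contained in $D$.

The chains whose two marked points over $z$ have the same image in $X_1$ form a nonempty open and closed subset of $M^\circ$. By Step 1 and properness, any two points of $X_1$ are joined by a chain in $X_1$. Join a point over $X^\circ$ to a general point of $D$. The first line avoids $D$ and the second lies in $D$, which is absurd. So $H_x$ is connected for $x\in X^\circ$, and $M^\circ$ is irreducible.

*Step 3: the cover is trivial.* Let $Y$ be the variety of triples $(\ell,x,y)$ with $x,y\in\ell$ mapping to $X^\circ$. The map $Y\to X^\circ\times X^\circ$ lifts to $M^\circ$ through the chains $(x,\ell,x,\ell,y)$. So it suffices to prove that the image $\Pi$ of $\pi_1(Y)$ is all of $\pi_1(X^\circ)\times\pi_1(X^\circ)$.

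By Step 2, $\Pi$ contains the diagonal. Hence its intersection with the second factor is a normal subgroup of $\pi_1(X^\circ)$. A general line meets every divisorial component of $X\setminus X^\circ$, and does so transversally. So this subgroup contains a meridian of each component. These meridians normally generate $\pi_1(X^\circ)$, since $X$ is simply connected. ∎

*Proof of Theorem 1.6.* (1) If $c\le1$, then $X$ is $\mathbb P^n$ or $Q^n$, and the statement is contained in [ACM, Paragraph 1.2 and Theorem 1.4]. Assume $c\ge2$.

For a chain, composing (5.a) with evaluation at the endpoints gives maps $J_z\to A_x$ and $J_z\to A_y$. They send $ds$ to $s(x)$ and $s(y)$. Given $\omega\in H^0(X,\Omega^1_X(2))$, apply their tensor product to $\frac12d\omega_z\in\wedge^2J_z\subset J_z\otimes J_z$. This defines a section of $\varepsilon^*(A\boxtimes A)$ on $M$. By Lemma 6.1 and the normality of $X\times X$, its restriction to the closure of $M^\circ$ descends to an element
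$$B(\omega)\in H^0(X\times X,A\boxtimes A)=V\otimes V .$$
Reversing chains shows that $B(\omega)\in\wedge^2V$. Since $d\gamma(s\wedge s')=2\,ds\wedge ds'$, the composition $B\circ\gamma$ is the identity.

Suppose that $B(\omega)=0$. Chains with $\ell_1=\ell_2=\ell$ show that $d\omega$ pulls back to zero on the cone over a general line $\ell$. Hence so does $\omega$. As $\mathcal C_x$ spans $T_xX$, we get $\omega=0$. So $B$ is an injective left inverse of $\gamma$, and $\gamma$ is an isomorphism.

(2) A bivector of rank at most $2k+2$ gives a form of class at most $k$. Conversely, after decreasing $k$ we may assume that $\omega$ has class exactly $k$. By Darboux's theorem, $\theta=\omega\wedge(d\omega)^k$ defines a foliation of rank $r=n-2k-1>2c$. Its index is at least $r-c>r/2$. By Proposition 4.5 the index is exactly $r-c$. So the foliation has degree zero and $\theta$ has no zeros in codimension one.

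The proof of Theorem 1.5(1) gives sections $s_i\in V$ with
$$(d\omega)^{k+1}=d\theta=ds_0\wedge\dots\wedge ds_{2k+1}.$$
Also $(d\omega)^{k+2}=d(\omega\wedge(d\omega)^{k+1})=0$. Therefore $d\omega=\sum_{i<j} a_{ij}\,ds_i\wedge ds_j$, where the $a_{ij}$ are functions on $X$ regular in codimension one. They are constant. Contracting with $E$ writes $\omega$ as the image of a bivector of rank at most $2k+2$. ∎

## 7. Del Pezzo distributions

In this section we apply the previous results to distributions of index $r-1$.

**7.1 (Spinor bundles).** Let $X=Q^n$ with $n=5$ or $6$, and let $\mathscr E$ be the dual of a spinor bundle. For $n=6$ there are two choices, exchanged by an automorphism of $X$. We recall the following standard facts (see [Ot] for spinor bundles).

The bundle $\mathscr E$ has rank four and determinant $A^2$. The space $\mathbb P(\mathscr E_x)$ parametrizes the maximal isotropic subspaces of $T_xX$, or one family of them if $n=6$. Their orthogonal complements have dimension three. The Plücker vectors of these complements are the squares in the subbundle $S^2\mathscr E\subset\wedge^3T_X(-2)$.

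The space $H^0(X,\mathscr E)$ is an eight-dimensional spin representation. The group $\operatorname{Spin}_{n+2}$ has two orbits in its projectivization. A section in the open orbit vanishes nowhere. Its stabilizer is $G_2$ for $n=5$ and $\operatorname{Spin}_7$ for $n=6$.

*Proof of Theorem 1.7.* Since $r\ge3$, we have $r-1>r/2$. Proposition 4.5 gives $c_X\le1$. If $X=\mathbb P^n$, we are in case (1). Otherwise $X=Q^n$ and $\mathscr D$ has degree zero. If $\mathscr D$ is integrable, or if $q=1$, Theorems 1.5(1) and 1.6(1) give cases (2) and (3).

Assume that $q\ge2$ and that $\mathscr D$ is not integrable. Theorem 1.5(2) gives $r=3$, so $n\ge5$. Fix a general point $x$. The cone $\mathcal C_x$ is the null cone of a nondegenerate quadratic form, and $T^+_{\ell,x}=v^\perp$. Identify $\wedge^2\mathscr D_x$ with $\mathscr D_x^*$, and define
$$\alpha:T_xX\to N_x,\qquad\alpha(v)=\beta\big(\langle v,\cdot\rangle|_{\mathscr D_x}\big).$$
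This map is nonzero and vanishes on the orthogonal complement $\mathscr D_x^\perp$.

Let $\nu:T_xX\to N_x$ be the projection. By (5.c), $\alpha(v)\wedge\nu(v)=0$ on $\mathcal C_x$. The coefficients of this expression are quadrics of rank at most $4<n$, so they vanish identically. Since $q\ge2$, the map $\alpha$ is a scalar multiple of $\nu$. Hence $\mathscr D_x^\perp\subset\mathscr D_x$. It follows that $n\in\{5,6\}$ and that $\mathscr D_x^\perp$ is maximal isotropic.

By 7.1, the section of $\wedge^3T_X(-2)$ defining $\mathscr D$ spans, in codimension one, the square of a line subsheaf of $\mathscr E$. This subsheaf is trivial because $\operatorname{Pic}(X)$ has no torsion. So the section is $s^2$ for some $s\in H^0(X,\mathscr E)$. Conversely, every nonzero $s$ defines a distribution of rank three, whose index is exactly two by Proposition 4.5.

If $s$ lies in the open orbit, then $\mathscr D$ is nonsingular and invariant under $G_2$ or $\operatorname{Spin}_7$. It is not integrable, by Theorem 1.5(1), because a linear projection is singular along its nonempty base locus. This is case (4).

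Finally, let $\Pi\subset Q^n$ be a maximal linear subspace. The linear projection from $\Pi^\perp$ has rank three and isotropic conormal spaces, so it also arises from some $s$. Being integrable, it accounts for the other orbit, which therefore belongs to case (2). ∎
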